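# Hypersuccinct Trees with Repetitions – Entropy and dictionary compression in one data structure, and the query time this costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypersuccinct trees reach the entropy of many tree sources, but they do not exploit long repetitions. Dictionary-compressed trees exploit repetitions, but lose at least a constant factor in space. We show that one data structure can have both advantages, and we determine the query time this requires.

We define the *copy cost* C(t) of a binary tree t with n nodes. Up to o(n), it is at most the length of the hypersuccinct code and at most the bit length of every tree grammar. We store t in C(t) + O(n lg τ/τ) bits and answer all standard navigational queries in O(τ) time. Conversely, every data structure making τ probes needs C(t) + Ω(n/(τ lg τ)) bits for some t.

For binary strings with z LZ77 phrases, we obtain z lg z + o(n) bits with arbitrarily slowly growing access time, and we prove that constant time is impossible. The same threshold holds for universal coding of finite-state sources that copy, with errors, from their own past.

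## 1 Introduction

Work on compressed data structures follows two traditions. The statistical one aims at the entropy of the data, with leading constant one. A string can be stored within o(n) bits of its kth-order entropy and still be read in constant time [SG06, FV07]. Munro, Nicholson, Seelbach Benkner and Wild [MNSW21] did the same for trees: their *hypersuccinct trees* are optimal for many tree sources at once. These structures only count fragments of logarithmic size. If a tree consists of two copies of a random tree, they pay for both.

The dictionary tradition replaces repeated material by pointers, as in LZ77 or grammar compression. Its data structures can save an exponential factor [BLR+15, BGLW15, DK26], but they exceed the compressed size by a constant or logarithmic factor. On moderately compressible data, that can cancel the whole gain.

Munro et al. observed that no dictionary-based tree structure was known to combine optimal space with constant query time. They asked whether the two approaches can be combined [MNSW21, Sec. 6 and App. A]. To our knowledge, this was open even for strings under LZ77.

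In this paper, we answer the question at the precision used for succinct data structures, an additive o(n) bits. **The two approaches can be combined with any query time that tends to infinity, and they cannot be combined with constant query time.** For trees, we determine the trade-off up to factors lg τ. Table 1 lists the queries we support.

**Table 1: Operations on binary trees, as in [MNSW21].**

| Group | Operations |
|---|---|
| Neighbors | parent, degree, left child, right child |
| Ancestors | depth, level ancestor, lowest common ancestor (LCA) |
| Subtrees | size, height, leftmost and rightmost leaf |
| Levels | leftmost and rightmost node, predecessor, successor |
| Orders | rank and select in preorder, inorder, postorder and leaf order |

**Outline.** Section 2 states the results. Section 3 describes the data structure. Section 4 compares it with other codes and treats sources that copy with errors. Section 5 proves the lower bounds, and Section 6 concludes. Appendix A discusses related work, and Appendix B states the four cited tools (T1)–(T4).

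## 2 Results

We write lg for log₂. Words and memory cells have w = Θ(lg n) bits. Throughout, n is sufficiently large and τ is an integer with 2 ≤ τ = O(lg^{1/8} n).

The *type* of a node says which of its two children exist. A *piece* K is a connected set of nodes; let v be its root. A node u is an *occurrence* of K if, for every left/right path α with vα ∈ K, the node uα exists and has the type of vα. Let occ(K) count the occurrences that precede v in level order.

A *parse* partitions t into pieces, each of which is a single node or has occ(K) ≥ 1. With κ = lg^{3/5} n, the *copy cost* is

$$C(t)=\min_{\text{parses }P}\Big(\kappa|P|+\sum_{K\in P,\ |K|>1}\lg\frac{n}{\mathrm{occ}(K)}\Big).$$

A piece seen once before costs a full pointer, while a frequent piece costs its empirical information content. The term κ|P| pays for bookkeeping.

**Theorem 2.1 (Hypersuccinct trees with repetitions).** *A binary tree t with n nodes can be stored in C(t) + O(n lg τ/τ) bits so that all operations of Table 1 take O(τ) worst-case time. The construction takes deterministic polynomial time.*

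**Corollary 2.2 (Entropy and dictionary bounds).** *Up to an additive O(n/lg^{2/5} n), the cost C(t) is at most each of the following:*

1. *the length |H(t)| of the hypersuccinct code;*
2. *g lg g, if t has a tree straight-line program (TSLP) of any rank with g rules, each having at most two symbols on its right-hand side;*
3. *the unnormalized zeroth-order entropy of the right-hand sides of any TSLP for t of total size O(n/lg n);*
4. *z lg z, if t is the path whose left/right turns spell a binary string with z LZ77 phrases.*

*In particular, such a string can be stored in z lg z + O(n lg τ/τ) bits with access time O(τ).*

By item 1, Theorem 2.1 covers every binary-tree source of [MNSW21]. Applied to Cartesian trees, it also answers range-minimum queries.

Repeats are often inexact, so we also consider sources that copy with errors. Fix an alphabet. A *copying source* S of order k has at most k states and a head on its own output. It is run with a set J of *jump times*, where 0 ∈ J. At time i = 0, …, n−1 it acts as follows.

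- If i ∈ J, the head jumps to a uniformly random position in [0..i].
- The head, at position h, reads x[h] if 0 ≤ h < i, and a blank otherwise.
- Depending on its state and the symbol read, the source randomly draws the letter x[i], a new state, and a head move in [−k..k].

Let P_{S,J}[x] be the probability of the output x. The model includes hidden Markov sources, as well as copies with substitutions, insertions, short deletions and reversals.

**Theorem 2.3 (Universality for copying sources).** *For every k ≥ 2 there are a constant λ_k and a polynomial-time constructible representation of strings x of length n with access time 2^{O(k³)}. Its size is at most*

$$\lg\frac1{P_{S,J}[x]}+\lambda_k|J|+O(n/k)+o_k(n)$$

*bits, simultaneously for all copying sources S of order k and all J.*

Our lower bounds hold in the deterministic cell-probe model, with arbitrary encodings and adaptive probes.

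**Theorem 2.4 (Lower bound for trees).** *Suppose every n-node binary tree t is stored in C(t) + r bits, and τ probes suffice to find the type of the ith node in preorder. Then r = Ω(n/(τ lg τ)).*

**Theorem 2.5 (Lower bound for LZ77).** *Suppose every n-bit string is stored in z lg n + r bits, where z is its number of LZ77 phrases, and τ probes suffice to read any bit. Then r = Ω(n/τ²).*

**Corollary 2.6 (The threshold).** *Consider the benchmarks C(t), z lg z, and lg(1/P_{S,J}[x]) for all fixed S and all |J| = o(n). Each can be met within o(n) bits with any efficiently computable query time that tends to infinity. None can be met within o(n) bits with constant query time.*

## 3 From Parses to Data Structures

The *Euler string* E of a tree is defined recursively as "(" E(left) "•" E(right) ")". The empty tree gives the empty string. Each node *owns* its three symbols, so |E| = 3n. We first show how to read short windows of E, and then how to navigate using only such windows.

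### 3.1 Short Pointers

A pointer may lead to any earlier occurrence of a piece. This freedom makes it shorter.

**Lemma 3.1 (Short pointers).** *Let p be prime and let A₁, …, A_m be nonempty subsets of Z_p. There are a ≠ 0 and a′ such that the numbers y_j = min{y ≥ 1 : ay + a′ ∈ A_j} satisfy Σ lg y_j ≤ Σ lg(p/|A_j|) + O(m).*

*Proof.* Choose a ≠ 0 and a′ at random. For R ≤ p, the number of y ≤ R with ay + a′ ∈ A_j has mean R|A_j|/p. Its variance is at most its mean, because any two of these points form a uniform pair of distinct residues. Chebyshev's inequality gives Pr[y_j > R] ≤ p/(R|A_j|). Hence the expectation of lg y_j is at most lg(p/|A_j|) + O(1). ∎

Fix a prime p ∈ [3n, 6n] and a pair (a, a′). The *pointer* of a node is the y ∈ [1..p] for which ay + a′ mod p is the position of its opening parenthesis.

### 3.2 Reading the Euler String

**Lemma 3.2 (Windows).** *Take a parse with m pieces. For each piece K with |K| > 1, choose an earlier occurrence, its source, with pointer y_K. Then E can be stored in*

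$$\sum_K\lg y_K+O\big(m\sqrt{\lg n}\,\lg\lg n+n\lg\tau/\tau\big)$$

*bits so that any τ consecutive symbols can be read in O(τ) time.*

*Proof.* Call the single-node pieces *literal* and the others *copied*. A *hole* of a piece is an edge from one of its nodes to a child outside it.

*Step 1: small pieces.* Put η = ⌈√(lg n)⌉. Give nodes weight 1/lg n and holes weight 1. Traverse each copied piece bottom-up, and cut off a part whenever its weight reaches η.

A cut removes weight at least η and adds one hole, so there are O((m + n/lg n)/η) cuts. Each new part inherits a source and receives a full pointer. This costs O(m√(lg n) + n/√(lg n)) bits.

There are now m′ = O(m + n/lg^{3/2} n) pieces. Each has at most 2η+1 holes and fewer than B = ⌈lg² n⌉ nodes.

*Step 2: runs.* A piece with d holes owns d+1 maximal intervals of E, its *runs*. We mark the run starts in a bitvector (T1).

Passing from one run to the next either enters a child piece or returns to the parent piece. So the parenthesis sequence of the tree of pieces (T3) gives the owner of any run in constant time. We store the pointers in preorder of this tree, with one flag per piece for literals. The overhead is O(m′ lg lg n + n lg lg n/lg n) bits.

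*Step 3: sources of runs.* The source of a copied piece owns the same sequence of runs, with the same contents. This defines a map f from copied positions to source positions, which is a translation on each run. We need to evaluate f without storing a full pointer per run.

Cut t bottom-up into connected *clusters* of fewer than 2B nodes, all except the top one having at least B nodes. Consider the node set O of a source.

A cluster that meets O, other than the cluster of O's root, has its own root in O and has more than |O| nodes. It therefore contains the lower end of a hole of O. So O meets only clusters at most 2η+1 levels below the cluster of its root.

For each cluster, we list the start positions of all runs of clusters at most 2η+1 levels below it, including its own. The lists have O(ηn/B) entries in total, which take O(n/√(lg n)) bits. Each list has B^{O(η)} entries.

For each copied run, we store the start of its image under f as a list index and an offset below 6B. This takes O(η lg lg n) bits per run. The pointer of the piece identifies the relevant list, through a bitvector of cluster runs and a table of O(n/B) words. Thus f takes constant time.

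*Step 4: marks.* If u precedes v in level order, then uα precedes vα. So iterating f always reaches a literal. Let d(i) be the number of steps this takes from position i.

Mark the positions whose value d(i) lies in the rarest residue class modulo τ. Also mark all positions within distance τ+3 of a run boundary. There are μ ≤ 3n/τ + O(m′τ) marks.

Replace the unmarked symbols of E by blanks and store the result using (T2). Its entropy is O(μ lg(3n/μ) + μ) = O(μ lg τ + n/τ), which is within the claimed bound.

To read a window, first collect its marked symbols. Unless the window lies inside one copied run, all its symbols are marked and we are done. Otherwise translate the window by f and repeat. Each round takes constant time and decreases d by one at every position. After τ rounds, every position has met a mark. ∎

### 3.3 Navigation

Standard tree indices read windows of length Θ(lg n). We run such an index on a highly compressible substitute for E.

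**Lemma 3.3 (Navigation).** *An index of O(n lg τ/τ) bits supports every operation of Table 1 in O(τ) time, reading O(1) windows of E of length at most τ.*

*Proof.* Cut E into blocks of length τ. For each of the patterns "(", "•", ")" and "(•)", write the number of its starts per block in unary and apply (T1). This gives rank and select for these patterns after reading O(1) blocks.

Let the *excess* e(i) be the number of opening minus closing parentheses up to position i. For each block, store the minimum, maximum and final excess relative to its initial excess. The initial value is included in the minimum and maximum. These two differ, since "••" never occurs.

Replace each block by a ±1 walk of exactly 6τ steps. The walk goes to twice the minimum, then to twice the maximum, then to twice the final value. We pad it with down-up pairs at the maximum.

Any (lg n)/2 steps of the concatenated walk depend on at most (lg n)/2 stored bits, so one table lookup produces them. We build the index (T3) on this walk.

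The walk attains the value 2d within a block exactly when e attains d there. So it identifies the next or previous block containing a given excess. It also gives the minimum and maximum over a range of blocks. Scanning O(1) blocks of E then answers the same queries for e exactly.

The operations now reduce to these queries as in [NS14]. Identify a node with the position i of its opening parenthesis, so its depth is e(i)−1.

- It closes at the next position of excess e(i)−1. This gives subtree sizes, children, and the position of its "•".
- Its ancestor of depth d opens just after the last earlier position of excess d. The owner of any "•" or ")" is found in the same way.
- The minimum excess between two nodes gives the depth of their LCA. The maximum inside a subtree gives its height.
- The level operations are forward and backward searches for the excess of that level.
- The order and leaf operations are rank and select. ∎

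### 3.4 Proof of Theorem 2.1

For every pair (a, a′), we find a parse and sources that minimize Σ lg y_K + κm/2.

Let G(v) be the least cost of the subtree of v when v starts a piece. For u earlier than v, let F(v,u) be the least cost when v copies u and its piece is already paid for. Set F(v,u) = ∞ if the types differ. Writing v′ and u′ for corresponding children, we have

$$F(v,u)=\sum_{v'}\min\{G(v'),F(v',u')\},$$

$$G(v)=\frac\kappa2+\min\Big\{\sum_{v'}G(v'),\ \min_u\big(\lg y(u)+F(v,u)\big)\Big\}.$$

This takes polynomial time. Apply Lemma 3.1 to the sets of earlier occurrences in a parse attaining C(t). It shows that the best value over all pairs (a, a′) is at most C(t). Since √(lg n) lg lg n = o(κ), Lemmas 3.2 and 3.3 give the theorem. ∎

## 4 Universality

### 4.1 Hypersuccinct Codes and Grammars

*Proof of Corollary 2.2.* Suppose c pieces form a group in which the jth has at least j earlier occurrences. Their pointer terms then sum to at most

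$$\lg(n^c/c!)\le c\lg(en/c).\tag{1}$$

(1) The hypersuccinct code partitions t into m = O(n/lg n) micro trees and contains a codeword for the shape of each [MNSW21, App. C]. A micro tree has at most (lg n)/4 + 2 nodes and at most two holes.

Group the micro trees by shape and hole positions. There are O(√n lg² n) groups. Split the first member of each group, in level order, into single nodes.

By (1), the remaining pointer terms sum to at most the entropy of the sequence of groups plus O(m lg lg n). That entropy exceeds the entropy of the sequence of shapes by O(m lg lg n). The latter is at most |H(t)|. Finally, the bookkeeping term is O(n/lg^{2/5} n).

(2, 3) Each symbol in the derivation tree of a TSLP covers a piece of t. Different appearances of one nonterminal cover disjoint pieces. Derive t top-down, but expand a nonterminal only at the appearance whose piece comes first in level order. The unexpanded symbols form a parse, and each rule is used at most once.

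For item 3, apply (1) to each nonterminal, noting that c lg(en/c) increases for c ≤ n.

For item 2, the parse has at most g+1 pieces. If g ≤ 3n/lg n, its cost is at most g lg g + O(n/lg^{2/5} n). Otherwise g lg g ≥ (3−o(1))n ≥ |H(t)|, and item 1 applies.

(4) An LZ77 phrase is a new letter or a substring that also starts earlier. So the phrases and the final leaf form a parse of the path. Now use the standard bound z = O(n/lg n). The ith letter is given by the type of the ith node in preorder. ∎

### 4.2 Copying Sources

With noisy copies, a letter depends on several earlier letters, so Step 4 of Lemma 3.2 no longer applies. We instead show that these dependencies stay inside one short interval.

*Proof of Theorem 2.3.*

*Step 1: finitely many sources.* Let T = O(k²) be the number of possible outcomes of one step. Round each probability up to a multiple of 1/(kT) and renormalize. No probability shrinks by more than a factor 1+1/k, so we lose O(n/k) bits.

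All positive probabilities are now at least k^{−O(1)}. The encoder tries all of the finitely many rounded sources.

*Step 2: scores.* The jump times cut x into *segments*. Cutting also at the multiples of β = k² gives O(n/β + |J|) *blocks*.

A *track* for a segment assigns a state and a head position to the start of each block. Consecutive head positions may differ by at most k times the length of the block between them. The *weight* of a track is the product, over its blocks, of the probability that the source writes that block from the assigned configuration, given the preceding text.

Consider a segment of length ℓ starting at i. Let W(h) be the largest weight of a track with initial head position h. For integers u ≥ 0, put A_u = {h ∈ [0..i] : W(h) ≥ 2^{−u}}. The *score* of the segment is

$$\min_u\big(u+\lg(n/|A_u|)\big).$$

Positive weights are at least 2^{−O(ℓ lg k)}. Therefore Σ_h W(h) ≤ O(ℓ lg k)·n·2^{−score}.

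Given the initial head position, a track has k^{O(1)} choices per block. Summing over all tracks gives

$$P_{S,J}[x]\le k^{O(n/\beta+|J|)}\prod_{\text{segments}}\frac1{i+1}\sum_h W(h).$$

Both Σ lg(n/(i+1)) and Σ lg ℓ are at most |J| lg(en/|J|) = O(|J| lg k + n/k). Hence

$$\sum\text{scores}\le\lg(1/P_{S,J}[x])+O(n/k+|J|\lg k).\tag{2}$$

*Step 3: the code.* For each segment, use Lemma 3.1 to store a pointer into its optimal set A_u. Take a best track from that position. For each block, store its state, its head displacement, and its Shannon codeword under the assigned configuration.

Bitvectors (T1) locate the segments, blocks, pointers and codewords. One more bitvector holds the displacements, shifted by kβ and written in unary, and so gives their prefix sums.

The total size is Σ scores + O(n/k) + O_k(|J|) + o_k(n). A block starting at i with head position h can be decoded in time 2^{O(k²)} from the part of x[h−kβ..h+kβ] that lies before i.

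*Step 4: bounded dependencies.* Call i−h the *offset* of the block. Put d = ⌈k lg k⌉ and Λ = (4k)^{d+1}. Choose Γ ∈ {βΛ, …, βΛ^k} such that at most a 1/k fraction of the blocks have offset in (Γ, ΛΓ].

Divide x into periods of length 2kΓ. We store the following blocks verbatim, using O(n/k) + O_k(|J|) + o_k(n) bits:

- blocks with offset in (Γ, ΛΓ];
- blocks starting within distance ΛΓ of a jump time;
- blocks meeting the first 2Γ positions of a period.

Any other block is *near* if its offset is at most Γ, and *far* otherwise.

Consider a near block. All earlier blocks of its period lie in its segment, and their offsets are at most Γ + (k+1)(2kΓ+β) ≤ ΛΓ. So they are near or verbatim. Each near one reads only inside the period. We can therefore decode the period from left to right up to the given block.

For a far block b, let F₀ = {b}. Let F_{j+1} be the set of far blocks needed by members of F_j.

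We claim that for j ≤ d the block starts in F_j have diameter at most (4k)^jβ, which is less than Γ. Indeed, far blocks this close together lie in one segment. Their head positions then differ by at most k times their distance. So the next diameter is at most k(4k)^jβ + 3kβ ≤ (4k)^{j+1}β.

Moreover, the rightmost start moves left by more than Γ from F_j to F_{j+1}.

Cut x into intervals of length Γ, and select each independently with probability 1/k. Store verbatim all blocks starting within distance Γ of a selected interval.

If F_d is nonempty, the rightmost starts of F₀, …, F_d lie in distinct intervals. So some F_j with j ≤ d is empty or entirely verbatim, except with probability (1−1/k)^d ≤ 1/k. In the exceptional case we store b verbatim.

The expected fraction of added blocks is O(1/k), and the method of conditional expectations achieves this deterministically. Decoding now recurses to depth at most d+1, with branching O(kβ). Its time is 2^{O(k² lg² k)} ≤ 2^{O(k³)}.

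*Step 5: finding the jumps.* The size obtained is Σ scores + λ′_k|J| + O(n/k) + o_k(n), for a constant λ′_k. For a given source, a score depends only on the endpoints of its segment and is computable by dynamic programming. A shortest-path computation therefore minimizes Σ scores + λ′_k|J| over all J. Inequality (2) finishes the proof. ∎

By Lemma 3.3, Theorem 2.3 also gives navigable trees when applied to Euler strings.

## 5 Lower Bounds

Both proofs delete a set D of memory cells. A decoder that knows D and the other cells can run any query, and either answers it or notices a probe into D. We build families whose logarithmic size nearly equals their compressed size, and in which the lost answers are cheap to recover. The deleted cells must then have been mostly redundant.

In both families, M *labels* are written as binary codewords of length b = ⌈6 lg M⌉ and pairwise distance more than b/4. Such codewords exist by the Gilbert–Varshamov bound. A label is thus determined if at most b/4 of its bits are missing. We may assume r ≤ n, and we pad all memories in a family to the same number s of cells.

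### 5.1 LZ77 Strings

*Proof of Theorem 2.5.*

*The family.* Take 2N labels and L = ⌈lg N⌉. The string consists of layers 0, …, L. Each layer lists all labels in *slots* indexed by Z_{2N}. Layer 0 is fixed.

For permutations π₁, …, π_L of Z_N, *phrase* (i,j) copies slots 2π_i(j)+1 and 2π_i(j)+2 of layer i−1 to slots 2j and 2j+1 of layer i. Choose N maximal such that the string has at most n bits, and pad with zeros.

This gives (N!)^L distinct strings, all with z ≤ NL + O(N). Put U = NL lg N = Θ(n). We can choose s = Θ(NL) with

$$U\le sw\le U+r+O(n\lg\lg n/\lg n).$$

Form a graph on the phrases. Each slot of layers 1, …, L−1 is an edge between the phrase that writes it and the phrase that reads it.

*Forests can be recovered.* Suppose that layers 0 and L are known and that the unknown slots form a forest. At a leaf of this forest, three of the phrase's four slots are known.

One of the phrase's two labels is therefore visible in both layers. Each label occurs once per layer, so this tells the decoder which two pairs of slots are equal. It fills in the fourth slot. Repeating this recovers the string, without prior knowledge of the permutations.

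*Short cycles are rare.* Put K = ⌈64τNL/s⌉ = O(τ). From a given slot, a walk of length at most K is specified by one of at most 3^{K+1} sequences of local choices.

Since K < 2N, a cycle of this length must change layers. Its last change uses a permutation value not used earlier on the cycle, and it must reach one specific pair of slots. For random permutations, this has probability at most 1/(N−K).

So for at least half of the strings, only n^{o(1)} slots lie on cycles of length at most K. Fix such a string.

*Deleting cells.* Let ω(c,e) be the fraction of the b queries of slot e that probe cell c. Then Σ_c ω(c,e) ≤ τ. Say that c *covers* e if ω(c,e) ≥ 1/8. Each slot is covered by at most 8τ cells.

At most s/4 cells cover more than K slots. Of the others, only n^{o(1)} cover a cycle. So at least s/2 cells cover forests. Put each of these into D independently with probability p = 1/(8000τ²).

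A slot is *lost* if more than a quarter of its queries probe D. We send the label of a slot e explicitly in two cases.

(a) The slot is lost, but no cell of D covers it. Then Y = Σ_{c∈D} ω(c,e) exceeds 1/4, and

$$\sum_{c\ne c'\in D}\omega(c,e)\,\omega(c',e)\ge Y(Y-1/8)\ge1/32.$$

The left side has expectation at most p²τ². So this case has probability at most 32p²τ².

(b) One cell of D covers e, and a different cell of D covers e or one of its at most six adjacent edges. This has probability at most 8τ·56τ·p² = 448p²τ².

Each connected component of the remaining lost slots is covered by a single cell of D. These slots therefore form a forest.

We describe the string by the set D, the other cells, layer L, and the slots in cases (a) and (b) with their labels. The two sets and layer L take O(n/lg n) bits. The expected length is at most

$$sw-pU/2+1920p^2\tau^2U+O(n/\lg n)\le sw-pU/4+O(n/\lg n).$$

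Thus half of the (N!)^L strings have distinct descriptions of at most this length. It must be at least U − O(NL), which gives r = Ω(n/τ²). ∎

### 5.2 Trees

A copied tree piece can drop subtrees almost for free. This lets us route labels independently of one another, which gives a much stronger code.

**The code.** Put γ = 10⁻³, θ = γ/4 and ν = (39/40)^{1/4}. Fix an integer h with 2ν^{h−1}/(1−ν) ≤ γ/2, and put δ = γθ/(22h). Let

$$L=\lceil A\tau\lg\tau\rceil,\qquad q=\lceil A'\lg L\rceil,$$

where first A′ and then A are chosen as large constants. The parameter N will satisfy n = Θ(qNL lg N).

There are qN labels. Each label u has fixed *move bits* ξ_i(u) for −h < i ≤ L+h. It also has an initial position ρ₀(u) ∈ [N], with q labels at each position. A sequence π = (π₁, …, π_L) of permutations of [N] defines

$$\rho_i(u)=\pi_i^{\xi_i(u)}\big(\rho_{i-1}(u)\big).$$

So at time i a label either stays or is moved by π_i. We say that u *visits* the *row* (i, ρ_i(u)), which belongs to *layer* i.

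The labels of row (i,j) fall into 4^h *classes*, according to their *past* ξ_{i−h+1}…ξ_i and their *future* ξ_{i+1}…ξ_{i+h}. A row is *typical* if every class has (1±γ)q/4^h labels.

Let W be a set of rows. A visit to W at time i is *lonely* if that label has no visit to W at any time i′ with |i′−i| ≥ h. Each label has at most h lonely visits.

Call π *good* if both of the following hold.

- **(G1)** At most γθN rows are atypical, and they receive at most γθqN visits in total.
- **(G2)** Every set W of rows with θN ≤ |W| ≤ 2θN receives at least (1−2γ)q|W| lonely visits.

**Lemma 5.1 (Many sequences are good).** *For some choice of the move bits, at least half of all sequences π are good.*

*Proof.* Let P_i be the permutation matrix of π_i, and let M_i = (I+P_i)/2. Then

$$\|M_if\|^2=\|f\|^2-\|f-P_if\|^2/4.$$

Let f be a unit vector with mean zero, and write ‖M_{i+1}M_i f‖² = 1−ζ. The identity and the triangle inequality give ‖f−P_i f‖ ≤ 2√ζ and ‖f−P_{i+1}f‖ ≤ 4√ζ.

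So f has Rayleigh quotient at least 4−20ζ in the 4-regular graph generated by π_i and π_{i+1}. By (T4), for a 1−o(1) fraction of all π this forces ζ ≥ 1/40 for every i. Fix such a π. A product of d consecutive matrices M_i then has norm at most ν^{d−1} on vectors with mean zero.

Now choose the move bits independently at random. The labels become independent random walks with the doubly stochastic transition matrices M_i.

Each class size is a sum of independent indicators with total mean q/4^h. So a row is atypical with probability e^{−Ω(q)}. By Cauchy–Schwarz, each row contributes at most (q+1)e^{−Ω(q)} expected visits to the count in (G1). For large A′, Markov's inequality gives (G1) with probability at least 0.95.

Fix W as in (G2), and let W_i be its part in layer i. It receives q|W| visits in expectation. The expected number that are not lonely is at most

$$q\sum_{|i-i'|\ge h}\Big(\frac{|W_i||W_{i'}|}{N}+\nu^{|i-i'|-1}\sqrt{|W_i||W_{i'}|}\Big)\le q|W|\Big(2\theta+\frac{2\nu^{h-1}}{1-\nu}\Big)\le\gamma q|W|.$$

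The number of lonely visits is a sum of independent variables in [0,h]. By the Chernoff bound, W violates (G2) with probability e^{−Ω(q|W|)}.

There are at most (e(L+1)/θ)^{|W|} sets of each relevant size. For large A′, a union bound gives (G2) with probability at least 0.95. Averaging over the move bits proves the lemma. ∎

Fix such move bits.

**Lemma 5.2 (Few close sequences).** *Let π be good. At most 2^{N(L+1)}N^{2N} good sequences π′ have the following property: in every layer i, at most δqN labels satisfy ρ′_i(u) ≠ ρ_i(u).*

*Proof.* Fix such a π′. Rows and visits refer to π unless stated otherwise.

Call row (i,j) *calm* if it is typical and at least 9/10 of its labels share one value φ(i,j) of ρ′_i. A label in a calm row is *clean* at time i if it has this value, and *stray* otherwise. We need three facts.

*(a) No label is stray at time 0, and at most δqN labels are stray at any time. Each layer has at most 11δN rows that are typical but not calm.*

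The first claim holds because ρ′₀ = ρ₀. In a calm row, the value φ(i,j) is at least as frequent as j, which gives the second. In a typical row that is not calm, more than a tenth of the labels have ρ′_i ≠ j, which gives the third.

*(b) Suppose (i−1,j) and (i,j′) are calm and j′ = π_i^ξ(j). Then φ(i,j′) = (π′_i)^ξ(φ(i−1,j)). Consequently, a label passing between calm rows is stray before the step exactly when it is stray after it.*

At least (1−γ)q/2 labels take this step with bit ξ. At most (1+γ)q/5 labels are stray at one of its ends. So some label is clean at both ends, which proves the equation. The consequence follows because π′_i is injective.

*(c) Let (i,j) be typical, with h ≤ i ≤ L−h. Call one of its labels fine if it is clean at both times i−h and i+h. If at least 39/40 of the labels are fine, the row is calm.*

Two fine labels with the same past shared a row at time i−h and had the same value of ρ′_{i−h}. So they have the same value of ρ′_i. By injectivity, the same holds for two fine labels with the same future.

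Class sizes differ by a factor at most 1.003, so fewer than 1/30 of the classes lack a fine label. Hence some past has fine labels with more than 29/30 of the futures. All fine labels with these futures share one value of ρ′_i. They form a fraction at least 1 − 1/40 − 1.003/30 > 9/10 of the row.

*Fewer than θN rows fail to be calm.* Suppose otherwise. Let ℓ be the first layer such that the set W of non-calm rows in layers 0, …, ℓ has size at least θN. By (a) and (G1), |W| ≤ 2θN.

By (G1), W receives at most (1+2γ)q|W| visits. By (G2), at most 4γq|W| of them are not lonely.

By (a) and (G1), at least (1−2γ)|W| rows of W are typical and lie in layers h, …, ℓ−h. By (c), each of these has at least (1−γ)q/40 labels that are not fine. The number of lonely visits to these rows by labels that are not fine there is therefore at least

$$\Big(\frac{(1-2\gamma)(1-\gamma)}{40}-4\gamma\Big)q|W|\ge\frac{q|W|}{50}.$$

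Consider such a visit, at time i. Its label is in calm rows throughout [0, i−h] and [i+h, ℓ]. As it is not fine, it is stray at time i−h or i+h.

By (b), it is stray at time 0 or at time ℓ, and (a) excludes time 0. Thus at least qθN/(50h) > δqN labels are stray at time ℓ. This contradicts (a).

*Counting.* Specify the non-calm rows, in at most 2^{N(L+1)} ways. Specify φ(i,j) for each calm row such that (i−1,j) is not calm, in at most N^{θN} ways. Since φ(0,j) = j, fact (b) with ξ = 0 determines φ on all calm rows.

Fact (b) with ξ = 1 now gives at least NL − 2θN equations for values of π′. Two of them have the same argument only if two calm rows in one layer have the same φ.

That value then names a row of π′ with at least 1.8(1−γ)q labels, which is atypical. Each calm row involved contributes at least q/2 visits to it. By (G1) for π′, at most 2γθN calm rows are involved in total.

So all but at most N values of π′ are determined, and the bound follows. ∎

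*Proof of Theorem 2.4.*

*The trees.* We represent each row by a full binary tree in which some leaves carry labels and one leaf is the *socket*. Row (0,j) is a right path of q nodes, with its q labels as left children and the socket at its end.

To *prune* a tree to a set of leaves, replace each maximal subtree containing none of them by a plain leaf. Row (i, π_i(j)) is built in three steps.

1. Prune row (i−1, π_i(j)) to its socket and its labels with ξ_i = 0.
2. Give the old socket a new socket as its right child.
3. As its left subtree, attach row (i−1, j) pruned to its labels with ξ_i = 1.

Attach all rows, layer by layer, as the left subtrees of a right path called the *spine*. Call the result the *skeleton*. Rows have depth O(L²), so the skeleton has O(qNL³) nodes.

To obtain t_π, replace each labeled leaf by a path spelling its codeword. Then extend the spine by a nonempty right path to reach n nodes. We choose N maximal such that this is possible for every π. Put U = NL lg N = Θ(n/q).

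*Their cost.* For i ≥ 1, the spine of layer i and the nodes kept in step 1, except the sockets, form a single piece. It occurs in layer i−1. The nodes kept in step 3 form at most N further pieces, each occurring at a smaller depth.

Cut each codeword path of layer 0 into O(1) pieces of at most (lg N)/2 nodes. Split the first piece of each of the O(√N) patterns into single nodes. The padding needs O(1) pieces. All remaining skeleton nodes are single pieces.

Since τ = O(lg^{1/8} n), we have κqNL³ = o(U/τ). Hence

$$C(t_\pi)\le U+O(Uq/L)+o(U/\tau).$$

We can therefore choose s with U ≤ sw ≤ U + O(Uq/L) + o(U/τ) + r.

*Deleting cells.* Fix a good π. At least s/2 cells are each probed by at most 2τn/s = O(τq lg n) of the n queries. Put each of these into D independently with probability p = δ/(8τ).

In any layer, the qNb queries for codeword bits make at most δqNb/8 probes into D in expectation. The variance of this number is at most O(τq lg n) times its mean.

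By Chebyshev's inequality and a union bound over the layers, some D has |D| ≥ ps/4 and loses at most δqNb/4 codeword bits in every layer.

A decoder that also knows the skeleton, with its labeled leaves marked, can locate every codeword. It recovers ρ_i(u) for all but δqN labels in each layer. By Lemma 5.2, another N(L+1) + 2N lg N + 1 bits identify π among the good sequences consistent with these values.

The skeleton and D take o(U/τ) bits. There are at least (N!)^L/2 good sequences, so

$$U-O(NL)\le sw-pU/4+2U/L+o(U/\tau).$$

It follows that r ≥ δU/(32τ) − O(Uq/L) − o(U/τ), where the constant in the O-term does not depend on A. For large A, this is Ω(U/τ) = Ω(n/(τ lg τ)). ∎

### 5.3 The Threshold

*Proof of Corollary 2.6.* The upper bounds for C(t) and z lg z follow from Theorem 2.1 and Corollary 2.2.

For copying sources, keep the smallest of the structures of Theorem 2.3 over all k ≤ k(n). Here k(n) tends to infinity slowly enough to respect the query time. Every fixed k is eventually included, so the redundancy is o(n).

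Theorems 2.4 and 2.5 exclude constant time for the first two benchmarks. For the third, take the source that copies the letter under its head, writes a fair bit on a blank, and always moves right. Let J be the set of LZ77 phrase starts. Then |J| = z = o(n) and P_{S,J}[x] ≥ (2n)^{−z}, so Theorem 2.5 applies again. ∎

## 6 Conclusion

One data structure can meet the entropy bounds and the dictionary bounds together, with leading constant one. For trees, query time τ costs n/τ extra bits, up to factors lg τ. Unlike local statistics, long repetitions cannot be exploited optimally in constant time.

Three questions remain. Our bounds for trees differ by a factor lg² τ, and for plain LZ77 strings the redundancy lies between n/τ² and n lg τ/τ. Our constructions take polynomial time, and near-linear time would be desirable. Finally, our error terms are additive, so they give nothing new for inputs that compress by a polynomial factor. In particular, we do not settle fast access to LZ77 in O(z) words.

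## A Related Work

**Entropy-compressed structures.** Constant-time access at the kth-order entropy is due to Sadakane and Grossi [SG06]; see also [FV07]. Dutta et al. [DLRR13] add random access to LZ78 at a factor 1+ε in space. Neither benchmark captures the repetitions found by LZ77.

The closest trade-off is that of Sinha and Weinstein [SW19] for Burrows–Wheeler compression. They obtain redundancy Õ(n lg τ/τ) with access time O(τ). Their Ω(n/τ²) lower bound assumes that the structure also evaluates the underlying permutation and its inverse. Our lower bounds need only plain access.

**Dictionary-compressed structures.** Grammars [BLR+15], top DAGs [BGLW15] and block trees [BCG+21] support queries with a multiplicative loss in space. Duyster and Kociumaka [DK26], extending Verbin and Yu [VY13], determine the optimal trade-off for string grammars in almost all regimes. Their lower bound requires the space to exceed the grammar size by a factor lg^{Ω(1)} n, so it does not cover ours.

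Height-bounded LZ parses are studied in [BFH+24, LMN24, SF26]. An LZ77 factorization for trees appears in [GJ16]. Copying sources resemble the approximate-repeat model [AED98], the Li–Stephens model [LS03], and multihead finite-state compressors [Lut25].

**Origins of the techniques.** Storing the neighborhoods of phrase boundaries is familiar from block trees and string attractors [KP18]. Sampling a forest by depth is folklore. Sending the index of the first acceptable random sample is a standard device [HJMR10]. The passage from grammars to parses follows Rytter [Ryt03].

Deleting cells and repairing the lost answers is due to Gál and Miltersen [GM07] and Golynski [Gol09]. Section 5.1 adapts Golynski's quadratic collision count. The code of Section 5.2 is modeled on repeat–accumulate codes [DJM98], and its analysis on unique-neighbor expansion [SS96]. What is new in Section 5 is that copying alone produces such codes, with almost no loss of rate against the compressed size.

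## B Preliminaries

**(T1) Bitvectors [RRS07].** A bitvector of length M with j ones can be stored in lg binom(M,j) + O(M lg lg M/lg M) bits, with constant-time rank and select. Marking field starts in such a vector gives constant-time access to variable-length fields.

**(T2) Compressed strings [FV07].** A string of length M over a fixed alphabet can be stored in its unnormalized zeroth-order entropy plus O(M lg lg M/lg M) bits. Any O(lg M) consecutive symbols can be read in constant time.

**(T3) Range min-max index [NS14, Secs. 4–5].** We use the version that leaves the input sequence unchanged. A ±1 walk of length M has an index of O(M lg lg M/lg M) bits supporting prefix sums, forward and backward search for a value, and range minima and maxima. A query takes constant time and reads O(1) windows of O(lg M) steps. In particular, an ordinal tree with m nodes can be navigated in constant time using O(m) bits.

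**(T4) Random regular graphs [Fri08, Thm. 1.1].** The 4-regular graph generated by two independent uniform permutations of [N] has second eigenvalue at most 3.5, with probability 1 − O(1/N).
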